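\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,microtype}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Def}{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tn}{tn}

\begin{document}

\title{Discrete uniformization via hyper-ideal circle patterns:\\
arbitrary cone angles and the optimal rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bobenko, Dimitrov and Sechelmann used hyper-ideal circle patterns to
uniformize branched covers of the Riemann sphere and polyhedral surfaces
of non-positive curvature. For fine patterns we remove the restriction on
the curvature, by placing vertex circles of a sharply determined size at
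the positively curved points. We then prove that the discrete
uniformization converges to the classical one, with no regularity
assumption on the patterns. If all radii are at most $\eps$ and the
largest cone angle is $2\pi m>2\pi$, the error is $O(\eps^{2/m})$ for the
conformal structure and $O(\eps^{1/m})$ for the uniformizing map. Both
exponents are optimal on every such surface of positive genus.
\end{abstract}

\section{Introduction}

In this paper we compare the uniformization of a Riemann surface with its
discrete counterpart given by \emph{hyper-ideal circle patterns}. Roughly
speaking, one draws the Delaunay circles of a finite set of points on a
surface with cone singularities, records their intersection angles, and
looks for circles with the same angles on a smooth surface of constant
curvature. In the process each cone point opens up into a circle,
orthogonal to its neighbors. Bobenko, Dimitrov and Sechelmann \cite{BDS}
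proved that this problem has exactly one solution for Euclidean and
hyperbolic cone-metrics with cone angles greater than $2\pi$, and for
finite branched covers of the sphere. Their theorems exclude positive
curvature, and they do not relate the new surface to the conformal
structure of the old one.

The approximation of conformal maps by circles goes back to a conjecture
of Thurston, proved for hexagonal packings by Rodin and Sullivan \cite{RS}
and for packings of arbitrary combinatorics by He and Schramm \cite{HS}.
For overlapping circles with prescribed angles, the closest results are
those of B\"ucking \cite{Bu1,Bu2}, which concern planar domains and
patterns of bounded geometry. For isoradial patterns with angles bounded
away from $0$ and $\pi$, the error in \cite{Bu1} is
$O(|\log\eps|^{-1/2})$. It improves to $O(\eps)$ for quasicrystallic
patterns, and to $O(\eps^2)$ for the regular square and hexagonal ones.

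More is known for other discretizations. Discrete conformal factors
uniformize surfaces with arbitrary cone angles, at the price of changing
the combinatorics \cite{GLSW,BL}, and they converge on regular meshes of
smooth surfaces \cite{WZ,LWZ}. In the linear theory, Bobenko and Skopenkov
\cite{BSk} approximate period matrices with error $\eps$,
$\eps|\log\eps|$ or $\eps^{2/m}$, according as $m<2$, $m=2$ or $m>2$, and
Bobenko and B\"ucking \cite{BoBu} treat branched covers. Both papers need
a lower bound on the angles of the triangles. For the linear Dirichlet
problem in the plane, regularity assumptions were removed by
Gurel-Gurevich, Jerison and Nachmias \cite{GJN}.

We strengthen the results of \cite{BDS} in two ways. Theorem
\ref{thm:exist} gives existence and uniqueness, with fixed combinatorics,
for fine patterns on Euclidean, hyperbolic and spherical surfaces with
arbitrary cone angles. Theorems \ref{thm:conv} and \ref{thm:sharp} show
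that the solution converges to the classical uniformization and determine
the rate. Vertex degrees, intersection angles, shapes of faces and ratios
of face radii are all unrestricted. The main tool is a second order
estimate for arbitrary planar Delaunay patterns, Theorem \ref{thm:plane}.

\section{Definitions and notations}

Let $S$ be a closed oriented surface with a metric $d$ of constant
curvature $0$, $-1$ or $1$, having a finite non-empty set $\Sigma$ of cone
points. The cone angle at $p\in\Sigma$ is $2\pi m_p\neq2\pi$, and
\[
m=\max\bigl(1,\ \max\nolimits_{p\in\Sigma}m_p\bigr).
\]
A branched cover of $\hat\CC$ with the pulled back round metric is an
example, the $m_p$ being the ramification indices. In the three geometries
$(\sn t,\tn t)$ stands for $(t,t)$, $(\sinh t,\tanh t)$ and
$(\sin t,\tan t)$ respectively.

The metric makes $S$ a Riemann surface. We fix a smooth conformal metric
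$d_0$ on it, and small disjoint $d$-discs $U_p$ centered at the cone
points. On $U_p$ there is a holomorphic coordinate $z$ in which the
circles of $d$ are those of the flat cone-metric $|d(z^{m_p})|$. The same
holds near a regular point, with exponent $1$. We cover $S$ by finitely
many of these \emph{flat charts}.

A \emph{hyper-ideal circle pattern} on $S$ consists of a finite set
$V\supseteq\Sigma$, disjoint \emph{vertex discs} of radii $\rho_k\ge0$
centered at the points $k\in V$, and their weighted Delaunay complex
\cite[Section 2]{BDS}. Each face $f$ is a convex polygon with an open
\emph{face disc} $D_f$. Its boundary circle is orthogonal to the vertex
circles of $f$, passing through those of radius zero. Every other vertex
disc is disjoint from $\overline{D}_f$ or meets it less than orthogonally.
These conditions involve only circles, so in a flat chart we may redraw
the edges as straight segments.

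If the faces $f,g$ share the edge $e$, then $\theta_e\in(0,\pi)$ is the
angle of the lens $D_f\cap D_g$, and $\phi_e=\pi-\theta_e$. A \emph{dual
path} $\gamma$ is a sequence of faces $f_0,\dots,f_n$ in which $f_{i-1}$
and $f_i$ share an edge $e_i\ne e_{i+1}$. Its \emph{length} is
$|\gamma|=\sum\phi_{e_i}$.

In a flat chart let $c_f,r_f$ be the center and the radius of $D_f$. Let
$\alpha_e^f\in(0,\pi)$ be half the central angle of the arc of
$\partial D_f$ lying beyond $e$. Then
\begin{equation}\label{eq:kite}
\alpha^f_e+\alpha^g_e=\theta_e,\qquad
r_f/r_g=\cos\phi_e+\sin\phi_e\cot\alpha_e^f .
\end{equation}
If all vertex radii of $f$ vanish, then $\sum_e\alpha^f_e=\pi$ and $e$ has
length $l_e=2r_f\sin\alpha^f_e$.

\begin{Def}[\cite{BDS}]
A \emph{discrete uniformization} of a pattern on $S$ is a hyper-ideal
circle pattern on a smooth surface $X$ of constant curvature, with the
same oriented complex and the same angles $\theta_e$. By $F:S\to X$ we
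denote any homeomorphism that takes each cell to the corresponding cell.
\end{Def}

When $X$ is a sphere, we draw the cells in a round metric centered at an
interior point of the associated truncated hyperbolic polyhedron.

\section{Discrete uniformization of surfaces with arbitrary cone angles}

A pattern on $S$ is called \emph{admissible of mesh $\eps$} if

\smallskip
\noindent(a) all face radii and vertex radii are at most $\eps$;

\smallskip
\noindent(b) $\rho_k=0$ for $k\notin\Sigma$;

\smallskip
\noindent(c) whenever $m_p<1$, the $d$-radius $r$ of each face disc in
$U_p$ satisfies
\[
\sn\rho_p\ \ge\ \sqrt{m_p^{-2}-1}\ \tn r .
\]

\noindent If there is no positive curvature, (c) is void, and the Delaunay
patterns used in \cite{BDS} are admissible. In general one gets an
admissible pattern by choosing small discs around the positively curved
points and any sufficiently dense finite set outside them.

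\begin{thm}\label{thm:exist}
There is $\eps_0>0$, depending only on $S$, such that every admissible
pattern of mesh $\eps\le\eps_0$ has a discrete uniformization. It is
unique up to a label-preserving isometry (genus $\ge2$), similarity (genus
$1$) or M\"obius transformation (genus $0$). Its vertex circles have
positive radius exactly at $\Sigma$. The statement becomes false if the
factor $\sqrt{m_p^{-2}-1}$ in {\rm(c)} is replaced by a smaller one.
\end{thm}

\section{Convergence to the classical uniformization}

We write $K(G)$ for the maximal dilatation of a quasiconformal map $G$,
and $K_G$ for its pointwise dilatation.

\begin{thm}\label{thm:conv}
There are $\eps_0,C>0$, depending only on $S$, with the following
property. For the discrete uniformization $F:S\to X$ of any admissible
pattern of mesh $\eps\le\eps_0$, there is a quasiconformal map
$G_0:S\to X$ homotopic to $F$ with
\[
K(G_0)\le1+C\eps^{2/m},\qquad
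\max_{x\in S}d_0\bigl(G_0^{-1}F(x),x\bigr)\le C\eps^{1/m}.
\]
In genus $0$ the map $G_0$ is conformal.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $S$ have positive genus and $m>1$. There are $c>0$ and admissible
patterns of mesh $\eps\to0$ for which the Teichm\"uller distance satisfies
$d_T(S,X)\ge c\eps^{2/m}$, and for which any maps $G_0$ as in Theorem
\ref{thm:conv} satisfy $\max_x d_0(G_0^{-1}F(x),x)\ge c\eps^{1/m}$.
\end{thm}

\begin{cor}
Let $S\to\hat\CC$ be a branched cover of positive genus with largest
ramification index $N$. For every $\eps$-dense finite subset of the sphere
containing the branch points, with $\eps$ small, the surface constructed
in \cite[Theorem 2]{BDS} lies within Teichm\"uller distance $C\eps^{2/N}$
of $S$. The exponent is optimal.
\end{cor}

Both theorems rest on a statement about the plane. The \emph{Delaunay
faces} of a finite subset of $\hat\CC\cong S^2$ are the faces of its convex
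hull in $\mathbb R^3$, and their discs are the open caps which they cut
off. A face whose disc is bounded in $\CC$ is identified with the
inscribed Euclidean polygon.

\begin{Def}\label{def:plane}
Let $V,V'\subset\hat\CC$ be finite. Let $\mathcal F$ be a family of
Delaunay faces of $V$, with bounded discs of radius at most $\eps$, which
covers the unit disc $\DD$. An injective map $F$ from the vertices of
$\mathcal F$ to $V'$ is a \emph{discrete conformal map of mesh $\eps$} if

\smallskip
\noindent$\bullet$ it takes each $f\in\mathcal F$, with its cyclic order,
to a Delaunay face $f'$ of $V'$ with bounded disc;

\smallskip
\noindent$\bullet$ it preserves $\theta_e$ for each edge between two faces
of $\mathcal F$.
\end{Def}

Primes always refer to the image. We triangulate the faces by arbitrary
diagonals and write $I\psi$ for the piecewise linear interpolant of the
vertex values of $\psi$. The map $IF$ is an embedding of $\DD$, again
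denoted by $F$.

\begin{thm}\label{thm:plane}
There are absolute constants $\eps_0,C>0$ with the following property. For
every discrete conformal map $F$ of mesh $\eps\le\eps_0$ there is a
univalent function $H$ on $B(0,2/3)$ such that, with $M=|H'(0)|$, on
$B(0,1/2)$ we have
\[
\|I(F-H)\|_{W^{1,2}}\le CM\eps^2,\qquad |F-H|\le CM\eps,\qquad
r_f'\le CMr_f .
\]
\end{thm}

\section{Realization theorems and other tools}

\paragraph{Realization theorems.} Consider a strongly regular complex on
$S$, that is, one whose closed cells are embedded and pairwise intersect
in a closed cell or not at all. Prescribe angles $\theta_e\in(0,\pi)$. Let
$V_0$ be the set of vertices whose dual face has perimeter $2\pi$. In the
following two cases there is a pattern with these angles on a smooth
surface of constant curvature, with vertex radius zero exactly at $V_0$,
and it is unique in the sense of Theorem \ref{thm:exist}.

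\smallskip
\noindent\emph{Genus $0$} (Bao and Bonahon \cite{BB}, see
\cite[Theorem 6]{BDS}). Both conditions below hold.

\smallskip
\noindent(L) Each simple dual loop has length greater than $2\pi$, unless
it bounds the dual face of a vertex from $V_0$.

\smallskip
\noindent(P) Each simple dual path with distinct ends on the boundary of a
dual face, and not contained in this boundary, has length greater than
$\pi$.

\smallskip
\noindent\emph{Positive genus} (Schlenker \cite{Sch}, Dimitrov \cite{Di},
see \cite[Theorem 4]{BDS}). Each admissible domain $\Omega$, other than
the dual face of a vertex from $V_0$, satisfies
\begin{equation}\label{eq:schl}
|\partial\Omega|+\pi\,n(\Omega)>2\pi\chi(\Omega).
\end{equation}
Of the definition \cite[Section 5]{BDS} we need only the following. An
admissible domain is a connected open proper subset of $S$ containing a
vertex. Its boundary curves consist of dual edges, of total length
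$|\partial\Omega|$, and of $n(\Omega)$ arcs which run from a dual vertex to
an incident vertex of the complex and on to a dual vertex. Both are
counted with multiplicity.

\paragraph{Quasiconformal maps.} We use three classical facts.

\smallskip
\noindent(Q1) (Reich and Strebel, see \cite{Ga}.) Let $G$ be a
quasiconformal map of closed Riemann surfaces, and $G_0$ the Teichm\"uller
map homotopic to it relative to a finite set $Z$. If $K(G_0)>1$, then
$K(G_0)\le\int K_G|q|$. Here $q$ is the initial quadratic differential of
$G_0$, with at most simple poles at $Z$ and $\int|q|=1$.

\smallskip
\noindent(Q2) (Teichm\"uller \cite{Te}.) A $K$-quasiconformal self-map of a
hyperbolic surface of finite area, homotopic to the identity and with
$K\le2$, moves points by hyperbolic distance at most $C(K-1)$.

\smallskip
\noindent(Q3) (\cite[Section II.8]{LV}.) The restriction of a
$K$-quasiconformal embedding $U\to\hat\CC$ to a compact subset $E$ of the
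plane domain $U$ extends to a quasiconformal map of $\hat\CC$, with
dilatation bounded in terms of $K,U,E$.

\paragraph{Chains of circles.} Along a dual path in a flat chart, the
edges $e_i$ and $e_{i+1}$ cut two chords from $D_{f_i}$. Let $a_i,b_i\ge0$
be the central angles of the arcs between these chords, on the left and on
the right of the path. Thus
\begin{equation}\label{eq:ab}
a_i+b_i=2\bigl(\pi-\alpha^{f_i}_{e_i}-\alpha^{f_i}_{e_{i+1}}\bigr).
\end{equation}

\begin{lem}\label{lem:chain}
If the discs of a dual path $\gamma$ in a flat chart, or in the plane,
have radii at most $R$, then their union has diameter at most
$(2|\gamma|+2\pi+4)R$.
\end{lem}

\begin{proof}
By \eqref{eq:kite} and \eqref{eq:ab},
$\sum_{0<i<n}(a_i+b_i)\le2(|\gamma|+\pi)$. The left arcs form a curve of
length at most $R\sum a_i$, which meets all the circles.
\end{proof}

\begin{lem}\label{lem:meet}
If the discs of two Delaunay faces of a finite subset of $\hat\CC$
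intersect, the faces are joined by a dual path of length less than $\pi$.
\end{lem}

\begin{proof}
Send a generic common point of the discs to $\infty$. The faces whose
discs contain $\infty$ are the faces of the convex hull visible from that
point. Hence any two of them are joined by a dual path of such faces, and
each of their circles encloses the whole set. Follow this path, and watch
half the central angle of the arc lying ahead of the current edge. It
drops by $\phi_e$ when we change circles at $e$, and it does not grow when
we pass to the next edge of a face. Since it stays in $(0,\pi)$, the path
has length less than $\pi$.
\end{proof}

\section{Proof of Theorem \ref{thm:exist}}

By Lemma \ref{lem:chain}, applied to successive initial segments, a dual
path of length at most $2\pi$ has diameter $O(\eps)$. So it lies in a flat
chart, and we work there.

Let $m_p<1$. If a face disc in $U_p$ has $d$-radius $r$ and its center is
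at $d$-distance $t$ from $p$, the Delaunay condition gives
$(\sn t/\sn r)^2\ge1+(\sn\rho_p/\tn r)^2$, with equality for faces at $p$.
The quotient $\sn r/\sn t$ is the sine of half the angle under which the
disc is seen from $p$. Hence (c) implies, in the flat chart with apex $p$,
\begin{equation}\label{eq:vis}
r_f\le m_p|c_f| .
\end{equation}

The complex is strongly regular. Indeed, in a cone of angle at least
$2\pi$ the faces are convex subsets of a CAT(0) space. If $m_p<1$, then by
\eqref{eq:vis} each face lies in a sector of angle $2\arcsin m_p<\pi m_p$.
So two faces meeting away from $p$ lie in one sector, which develops
injectively into the plane.

\paragraph{Verification of condition (L).} Let $\gamma$ be a simple dual
loop in a flat chart, oriented counterclockwise. Put $\Theta=2\pi m_p$ if
it encloses a cone point $p$, and $\Theta=2\pi$ otherwise. Direct the
crossed edges from left to right. From $e_i$ to $e_{i+1}$ this direction
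turns by
\begin{equation}\label{eq:turn}
\tfrac12(b_i-a_i)=\pi-\alpha^{f_i}_{e_i}-\alpha^{f_i}_{e_{i+1}}-a_i .
\end{equation}
The midpoints of the chords form a simple polygon transverse to these
edges. So the sum of \eqref{eq:turn} is the total turning of this polygon,
which is $\Theta$ by the Gauss--Bonnet formula. Therefore
\begin{equation}\label{eq:loop}
|\gamma|=\Theta+\sum a_i .
\end{equation}
If $\Theta\ge2\pi$, then $|\gamma|\ge2\pi$. Equality means that
$\Theta=2\pi$ and all chords have the same left end, so that $\gamma$
bounds the dual face of a vertex outside $\Sigma$.

Let $\Theta=2\pi m_p<2\pi$. The left arcs form a closed curve going once
around $p$. On $\partial D_f$ the derivative of the polar angle with
respect to the central angle has modulus at most $r_f/(|c_f|-r_f)$, with
equality at one point only. By \eqref{eq:vis},
\[
2\pi m_p<\frac{m_p}{1-m_p}\sum a_i ,
\]
and \eqref{eq:loop} gives $|\gamma|>2\pi$. Thus (L) holds, and
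$V_0=V\setminus\Sigma$.

\paragraph{Verification of condition (P).} Suppose that $\gamma$ violates
(P) at the dual face of $k$. Passing to a subpath, we may assume that
$f_0\ne f_n$ contain $k$, while the other faces and the edges $e_i$ do not.

\emph{Case 1: $k\notin\Sigma$.} Close $\gamma$ up along the shorter way
around $k$. This gives a simple loop made of two parts of length at most
$\pi$. By (L), both parts have length $\pi$ and the loop bounds another
dual face. But two dual faces share at most one edge, and it is shorter
than $\pi$.

\emph{Case 2: $k\in\Sigma$.} Choose interior points $x_i\in e_i$. The
simple polygon $k,x_1,\dots,x_n$ bounds a flat disc, say on its left. Its
angle at $k$ is positive, so its total turning at $x_1,\dots,x_n$ exceeds
$\pi$. This turning equals the sum of \eqref{eq:turn} over $0<i<n$, plus
$\tau_1+\tau_n-\pi$. Here $\tau_i$ is the angle at $x_i$ between the
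direction of $e_i$ and the segment to $k$. The left end of $e_1$ has vertex
radius zero, so the angle of $f_0$ there is less than
$\pi-\alpha^{f_0}_{e_1}$. Taking $x_1$ near that end, we get
$\tau_1<\pi-\alpha^{f_0}_{e_1}$. Likewise $\tau_n<\pi-\alpha^{f_n}_{e_n}$.
Hence the turning is less than $|\gamma|\le\pi$, a contradiction.

\paragraph{Verification of condition \eqref{eq:schl}.} Let the genus be
positive and let $\Omega$ violate \eqref{eq:schl}. Then $\Omega$ is a disc
and $n(\Omega)\le2$. Its boundary has diameter $O(\eps)$, so $\Omega$ lies
in a flat chart, where $\partial\Omega$ winds around a vertex.

If $n(\Omega)=0$, the boundary contains a simple dual loop, and by (L)
$\Omega$ is the dual face of a vertex from $V_0$. If $n(\Omega)=1$, the
dual edges of the boundary have length at most $\pi$ and so contain no
loop. After backtracks are removed they form a simple path. By (P) this
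path lies on the dual face of the vertex through which $\partial\Omega$
passes, so $\partial\Omega$ winds around no other vertex. If
$n(\Omega)=2$, the boundary has no dual edges and passes through at most
two faces and two vertices. By strong regularity it again winds around no
vertex. Existence and uniqueness follow in every genus.

\paragraph{Sharpness.} Let $\sn\rho_p=\beta\tn r$ with
$\beta<\sqrt{m_p^{-2}-1}$ and $r$ small. Surround $p$ by $n$ congruent
isosceles triangles with face radius $r$, and use a much finer admissible
pattern elsewhere. In the flat chart $|c_f|/r_f=\sqrt{1+\beta^2}$ for these
triangles. The perimeter of the dual face of $p$ is therefore
\[
2n\arcsin\bigl(\sqrt{1+\beta^2}\,\sin(\pi m_p/n)\bigr)
\longrightarrow2\pi m_p\sqrt{1+\beta^2}<2\pi\qquad(n\to\infty).
\]
On a smooth surface this perimeter is at least $2\pi$, by \eqref{eq:loop}.
So for large $n$ there is no discrete uniformization. \qed

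\section{Proof of Theorem \ref{thm:plane}}

In this section an estimate holds \emph{locally} if it holds on each
compact subset of the disc under consideration, for small $\eps$, with
constants depending only on that subset. We write $\lesssim$ and $\asymp$
for inequalities up to such constants.

Let $f$ be at distance more than $C\eps$ from $\partial\DD$. A dual path of
length less than $\pi$ starting at $f'$ is the image of a path starting at
$f$, because by Lemma \ref{lem:chain} the latter cannot leave $\DD$. So
Lemma \ref{lem:meet} gives
\begin{equation}\label{eq:sep}
D_f'\cap D_g'\ne\emptyset\ \Longrightarrow\ |c_f-c_g|\le C\eps .
\end{equation}
In particular $D_f'$ misses the image of the circle
$\partial B(c_f,(C+2)\eps)$, and lies inside it.

\subsection{A distortion estimate}

The first step is a length-area argument in the spirit of \cite{RS,HS}.
Delaunay discs may overlap with any multiplicity, so we have to select
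discs that are disjoint in both patterns at once.

\begin{lem}\label{lem:round}
There is an absolute $\sigma>0$ with the following property. If
$\overline B(x,s)\subset\DD$, $\eps\le\sigma^2s$, $|y-x|\le\sigma s$ and
$z\in\DD\setminus B(x,s)$, then $|F(y)-F(x)|\le\frac12|F(z)-F(x)|$.
\end{lem}

\begin{proof}
Normalize $F(x)=0$, $F(z)=1$ and suppose that $|F(y)|>1/2$. For
$\sigma s<\tau<s$ the Jordan curve $F(\partial B(x,\tau))$ encloses $0$ and
$F(y)$ but not $1$. So it contains an arc of diameter at least $1/4$ in
$\overline B(0,2)$.

For $t=10^{-n}s>\sigma s$, $n\ge1$, let $\mathcal G_t$ consist of the faces
which meet $\{t/2\le|\cdot-x|\le3t\}$ and whose images meet $B(0,3)$. Let
$a$ be the area of $B(0,4)\cap\bigcup_{\mathcal G_t}D_f'$. By
\eqref{eq:sep} these sets are disjoint for different $t$, if $\sigma$ is
small. It suffices to bound $a$ below by an absolute constant, since this
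bounds the number of values of $t$.

Let $\Lambda\ge1$ be a large and $\eta$ a small absolute constant. Put
\[
\varrho(z_1,z_2)=|z_1-z_2|/t+\Lambda|F(z_1)-F(z_2)|,\qquad
R_f=\max(r_f/t,\Lambda r_f').
\]
If $a$ and $\sigma$ are small, then $R_f\le\eta$ on $\mathcal G_t$. Let $Y$
be the set where $t\le|\cdot-x|\le2t$ and $|F|\le2$. Every face within
$\varrho$-distance $1/2$ of $Y$ belongs to $\mathcal G_t$. Let $N(f)$ be
the set of faces joined to $f$ by a dual path of length less than $\pi$.
Suppose $f$ is within $\varrho$-distance $1/4$ of $Y$. Lemma
\ref{lem:chain}, applied in both patterns to successive initial segments
of such paths, shows that $N(f)\subset\mathcal G_t$ and that the union of
$N(f)$ has $\varrho$-diameter at most $C\max_{N(f)}R$.

Call $f$ \emph{dominant} if $\max_{N(f)}R\le2R_f$. Start from a face
meeting $Y$. As long as the current face $g$ is not dominant, jump to a
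face of $N(g)$ with the largest $R$. Each jump more than doubles $R$.
Summing a geometric series, we stay within distance $C\eta<1/4$ of $Y$,
and we stop at a dominant face $f$ within distance $CR_f$ of the start.

Among the dominant faces so obtained choose a maximal family $\mathcal N$
with $g\notin N(f)$ for distinct $f,g\in\mathcal N$. Each of the others
lies in some $N(f)$, $f\in\mathcal N$, and has $R\le2R_f$. Therefore $Y$ is
covered by $\varrho$-balls of radii $CR_f$, $f\in\mathcal N$. By Lemma
\ref{lem:meet} the discs of $\mathcal N$ are disjoint in both patterns, so
$\sum_{\mathcal N}R_f^2\le C(1+\Lambda^2a)$.

For each $\tau\in[t,2t]$ the balls meeting $\partial B(x,\tau)$ cover an
arc of $\varrho$-diameter at least $\Lambda/4$. A given ball meets this
circle only for $\tau$ in an interval of length $CR_ft$. Integration in
$\tau$ gives $\Lambda\le C\sum R_f^2\le C_1(1+\Lambda^2a)$ with $C_1$
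absolute. For $\Lambda=2C_1+1$ this is impossible when $a$ is small.
\end{proof}

From now on we normalize $F(0)=0$, $F(1/2)=1$. By Lemma \ref{lem:round}, a
small move of $x$ or $y$ changes $|F(x)-F(y)|$ by a factor between $1/2$
and $3/2$. The space of pairs of distinct points of $\DD$ is connected, so
a pair from a given compact part of it is reached from $(0,1/2)$ in a
bounded number of moves. Hence, for each fixed $s>0$, locally
\begin{equation}\label{eq:koebe}
|F|\lesssim1,\qquad |F(x)-F(y)|\asymp1\quad\text{when }|x-y|\ge s .
\end{equation}

\subsection{Comparison of radii, edges and angles}

\begin{lem}\label{lem:radii}
Locally $r_f'\asymp r_f$.
\end{lem}

\begin{proof}
We use a discrete Schwarz lemma (compare \cite{BeSt,He}), which we prove
for arbitrary angles. Put $\kappa_\DD(B(c,r))=(1-|c|^2+r^2)/(2r)$. This is
invariant under the automorphisms of $\DD$, and we define $\kappa_B$ for
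any disc $B$ by a similarity. For $D$ smaller than $B$, we have
$\kappa_B(D)>1$ exactly when $\overline D\subset B$.

Let $B,B'$ be discs and $\mathcal H$ a family of faces such that, for
$f\in\mathcal H$: the disc $D_f$ is smaller than $B$;
$\overline{D'_f}\subset B'$; and all neighbors of $f$ are in $\mathcal H$
if $\overline D_f\subset B$. We claim that
\begin{equation}\label{eq:schwarz}
\kappa_f:=\kappa_B(D_f)\le\kappa_{B'}(D_f')=:\kappa_f'\qquad(f\in\mathcal H).
\end{equation}
Otherwise let $f$ maximize $\kappa_f/\kappa_f'$, so that
$\kappa_f>\kappa_f'>1$. By M\"obius maps arrange that $B=B'=\DD$ and that
$D_f,D_f'$ are centered at $0$. For the neighbor $g$ across $e$, the law of
cosines $|c_g|^2=r_f^2+r_g^2-2r_fr_g\cos\phi_e$ and \eqref{eq:kite} give
\[
\kappa_g/\kappa_f=\cos\phi_e+\sqrt{1-\kappa_f^{-2}}\,\sin\phi_e\cot\alpha_e^f .
\]
With signed radii this also holds if $D_g$ has become unbounded. As
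$\kappa_g/\kappa_f\le\kappa_g'/\kappa_f'$, we obtain
$\alpha_e^f\ge T(\alpha_e'^f)$, where
$T(\alpha)=\operatorname{arccot}(q\cot\alpha)$ and $q\in(0,1)$ does not
depend on $e$. The function $T$ is strictly concave on $[0,\pi/2]$, fixes
the ends of this interval, and satisfies $T(\pi-\alpha)=\pi-T(\alpha)$.
Hence $\sum_eT(\alpha_e'^f)>\pi$. This is immediate if no angle is obtuse.
If one is obtuse, it follows from strict subadditivity applied to the
others. This contradicts $\sum\alpha_e^f=\pi$ and proves
\eqref{eq:schwarz}.

Apply \eqref{eq:schwarz} to the faces meeting $B=B(0,t)$, $t<1$. By
\eqref{eq:sep} and \eqref{eq:koebe} their image discs lie in a disc of
bounded radius, so locally $r_f'\lesssim r_f$. By \eqref{eq:koebe} the
image of a disc of fixed radius about $x$ contains a disc of fixed radius
about $F(x)$. So \eqref{eq:schwarz}, with the two patterns exchanged, gives
$r_f\lesssim r_f'$.
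\end{proof}

\begin{lem}\label{lem:edges}
Locally $l_e'\asymp l_e$.
\end{lem}

\begin{proof}
Fix a vertex $k$. Apply $z\mapsto1/(z-k)$ to the first pattern and
$z\mapsto1/(z-F(k))$ to the second. The discs of the faces at $k$ become
half-planes. Any other face gets the radius
$\hat r_g=r_g/(|c_g-k|^2-r_g^2)$. By \eqref{eq:koebe} and Lemma
\ref{lem:radii}, $\hat r_g'\asymp\hat r_g$ on a ring $s\le|c_g-k|\le2s$ of
fixed size.

Suppose that the maximum of $\hat r_g'/\hat r_g$ over $|c_g-k|\le2s$ is
attained at a face $g$ surrounded by the ring. Apply \eqref{eq:kite}, whose
left side is $0$ in both patterns when the neighbor is a half-plane. It
shows that the new angles satisfy $\hat\alpha_e'^g\le\hat\alpha_e^g$ for
all $e$. Both families have sum $\pi$, so they coincide, and the maximum
spreads to all neighbors not containing $k$. The faces not containing $k$
tile a convex polygon after the inversion, so the maximum spreads to the
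ring. The same holds for the minimum. Thus $\hat r_g'\asymp\hat r_g$ near
$k$.

Let $f$ be a face at $k$ and $e$ an edge of $f$ not containing $k$, with
$g$ on its other side. After the inversion, $e$ has length
$2\hat r_g\sin\theta_e$, and these edges follow each other along a line.
So for any three vertices $j_1,j_2,k$ of $f$, the quantity
$|j_1-j_2|/(|j_1-k||j_2-k|)$ is changed by $F$ by a bounded factor. Its
product with the same quantity for $j_1$ and $k$ exchanged is
$|j_1-k|^{-2}$.
\end{proof}

\begin{lem}\label{lem:angles}
Locally $\sin\beta\asymp\sin\alpha_e^f$ for all $\beta$ between
$\alpha^f_e$ and $\alpha_e'^f$.
\end{lem}

\begin{proof}
The last two lemmas give $\sin\alpha_e'^f\asymp\sin\alpha_e^f$. It remains
to exclude, for a small constant $\eta$, a pair $(f,e)$ with
\begin{equation}\label{eq:bad}
\alpha^f_e>\pi/2>\alpha_e'^f,\qquad l_e\le\eta r_f',
\end{equation}
and the same situation with the patterns exchanged.

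Under \eqref{eq:bad}, the other edges of $f$ are shorter than $e$, and
their angles $\alpha^f$ have sum $O(\eta)$. So the sines of all the angles
$\alpha'^f$ have sum $O(\eta)$, and some edge $e_1\ne e$ has
$\alpha'^f_{e_1}=\pi-O(\eta)$. Let $f_1$ be the face across $e_1$. From
$\alpha_{e_1}'^f<\theta_{e_1}<\pi$ we get
\[
\alpha_{e_1}'^{f_1}<\pi-\alpha_{e_1}'^f=O(\eta),\qquad
\alpha_{e_1}^{f_1}=\theta_{e_1}-\alpha_{e_1}^f=\pi-O(\eta).
\]
In particular $r'_{f_1}>r'_f$, so $(f_1,e_1)$ again satisfies
\eqref{eq:bad}. The centers $c_f,c_{f_1}$ lie on the same side of $e_1$,
which is much shorter than either radius. Moreover $r_{f_1}<r_f$, and
therefore $|c_{f_1}-c_f|\le2|r_{f_1}-r_f|$.

Repeating this step we move by at most $2\eps$ in total, so the process
never stops. The radii are strictly monotone and there are finitely many
faces, a contradiction. In the exchanged situation the radii $r$ increase
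instead, and the argument is the same.
\end{proof}

\subsection{The discrete Cauchy--Riemann equations}

The following description of $F$ is standard, see \cite{Bu1}. Let $e$ go
from $j$ to $k$, with $f$ on the left and $g$ on the right. For functions
on vertices and on faces put $\Delta\psi=\psi_k-\psi_j$ and
$\Delta^*\psi=\psi_g-\psi_f$. Let
\[
l_e^*=|c_f-c_g|,\qquad
w_e=l_e^*/l_e=\tfrac12(\cot\alpha_e^f+\cot\alpha_e^g)>0 .
\]
The kites $j\,c_g\,k\,c_f$ have areas $l_el_e^*/2$ and locally tile the
plane.

Put $u_f=\log(r_f'/r_f)$. The numbers $2(\alpha_e'^f-\alpha_e^f)$ change
sign when $e$ is reversed, and sum to zero around each face. So they are
the differences $\Delta v$ of a real function $v$ on the vertices. The
radii of adjacent circles meet at a vertex at the angle $\phi_e$ in both
patterns. Hence, for a suitable additive constant in $v$,
\begin{equation}\label{eq:uv}
F(k)-c_f'=e^{u_f+iv_k}(k-c_f),\qquad
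\frac{F(k)-F(j)}{k-j}=\frac{l_e'}{l_e}\,e^{i(v_j+v_k)/2}.
\end{equation}
Computing $l_e'/l_e$ in $f$ and in $g$ gives
$\Delta^*u=\Psi_e(\Delta v)$, where $\Psi_e(0)=0$ and
\begin{equation}\label{eq:psi}
\Psi_e'(t)=w_e\,
\frac{\sin\alpha_e^f\,\sin\alpha_e^g}{\sin(\alpha_e^f+t/2)\,\sin(\alpha_e^g-t/2)} .
\end{equation}
By Lemma \ref{lem:angles}, $\Psi_e'\asymp w_e$ between $0$ and $\Delta v$.
So $\Delta^*u=\hat w_e\Delta v$ with $\hat w_e\asymp w_e$. Summing around a
vertex, we see that $v$ obeys the maximum principle.

We shall use Caccioppoli's inequality. Suppose that $\hat w_e\asymp w_e$
and $\sum\hat w_e\Delta y\,\Delta\psi=\sum\beta_e\Delta\psi$ for all
compactly supported $\psi$. Taking $\psi=\chi^2y$ with a Lipschitz cutoff
$\chi$, we get
\begin{equation}\label{eq:cacc}
\sum w_e(\Delta y)^2\lesssim\sum l_el_e^*(y_j^2+y_k^2)+\sum\beta_e^2/w_e .
\end{equation}
Here and below the right side is taken over a slightly larger set than the
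left. The same argument applies to $u$ on the dual graph, with weights
$1/\hat w_e$, $\beta_e=0$, and $\chi$ evaluated at the centers. Since $u$
is bounded by Lemma \ref{lem:radii}, locally
\begin{equation}\label{eq:energy}
\sum w_e(\Delta v)^2\asymp\sum(\Delta^*u)^2/w_e\lesssim1 .
\end{equation}

It follows that $v$ is equicontinuous in the following sense. For each
small $s>0$ and all sufficiently small $\eps$,
\begin{equation}\label{eq:osc}
\operatorname{osc}_{B(x,s^2/2)}v\le C|\log s|^{-1/2},
\end{equation}
locally in $x$, with $C$ independent of $s$. Indeed, a generic circle
$\partial B(x,\tau)$, $s^2<\tau<s$, crosses a sequence of Voronoi cells,
whose sites form a closed edge path around $B(x,s^2/2)$. An edge $e$ occurs
in it for a set of $\tau$ of measure at most $l_e^*$. So the oscillation of
$v$ on the path, integrated against $d\tau/\tau$, is at most
\[
C\sum\frac{|\Delta v|\,l_e^*}{|k-x|}\le
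C\Bigl(\sum w_e(\Delta v)^2\Bigr)^{1/2}
\Bigl(\sum\frac{l_el_e^*}{|k-x|^2}\Bigr)^{1/2}\le C|\log s|^{1/2}.
\]
Choose the best $\tau$ and apply the maximum principle.

\subsection{Interpolation on arbitrary triangles}

Linear interpolation is controlled by the circumradius alone (compare
\cite{KT}). On a triangle $T$ of circumradius at most $\eps$,
\begin{equation}\label{eq:interp}
|\psi-I\psi|\le C\eps^2\sup_T|D^2\psi|,\qquad
|\nabla(\psi-I\psi)|\le C\eps\sup_T|D^2\psi| .
\end{equation}
For the second bound, let $\beta$ be the largest angle of $T$. Then $T$ has
diameter at most $2\eps\sin\beta$. By Rolle's theorem, the derivatives of
$\psi-I\psi$ along the two sides enclosing $\beta$ are at most
$C\eps\sin\beta\sup|D^2\psi|$, and the bound follows.

By the cotangent formula, $\int|\nabla I\psi|^2=\sum w_e|\Delta\psi|^2$ for
compactly supported $\psi$, the diagonals having weight zero. Applying
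this to $\chi\psi$, with a smooth cutoff $\chi$, gives the local
inequalities
\begin{align}
\|I\psi\|^2_{W^{1,2}}&\lesssim
\sum w_e|\Delta\psi|^2+\sum l_el_e^*(|\psi_j|^2+|\psi_k|^2),\label{eq:n1}\\
\sum w_e|\Delta\psi|^2&\lesssim\|I\psi\|^2_{W^{1,2}} .\label{eq:n2}
\end{align}
The first uses Poincar\'e's inequality. For the second, apply
\eqref{eq:interp} to $\chi\,I\psi$ on each triangle, and use the affine
invariant relation
\begin{equation}\label{eq:aff}
|T|\max_T|I\psi|^2\asymp\int_T|I\psi|^2 .
\end{equation}

Let $T\subset f$ and $\zeta=z-c_f$. The vertices of $T$ solve a cubic
$\zeta^3-s_1\zeta^2+s_2\zeta-s_3=0$ and satisfy $\zeta\bar\zeta=r_f^2$.
Therefore $I(\zeta^2)=s_1\zeta-s_2+\omega_T\bar\zeta$, with
$|s_1|\le3r_f$ and $|\omega_T|=|s_3|/r_f^2=r_f$. If $h$ is holomorphic with
bounded third derivative, replacing it by its quadratic interpolation
polynomial gives
\begin{equation}\label{eq:dh}
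\dbar Ih=\omega_T\bigl(h''/2+O(\eps)\bigr).
\end{equation}
Put $W=I(e^{iv})$, and write $W=W_0+\zeta\,\partial W+\bar\zeta\,\dbar W$
on $T$. By \eqref{eq:uv}, at the vertices of $T$ we have
$F=\mathrm{const}+e^{u_f}(W_0\zeta+\zeta^2\partial W)$. Since
$|W_0|=1+O(\eps|\nabla W|)$, we obtain
\begin{equation}\label{eq:dF}
\dbar F=\omega_T\,e^{u_f}\partial W,\qquad
|\partial F|=e^{u_f}+O(\eps|\nabla W|).
\end{equation}

\subsection{Approximation of first and second order}

\paragraph{First order.} By \eqref{eq:energy} and \eqref{eq:n1},
$\|\nabla W\|_{L^2}\lesssim1$ locally. So $\|\dbar F\|_{L^2}\lesssim\eps$.
Subtracting the Cauchy transform of $\dbar F$ on $B(0,3/4)$, we find a
holomorphic $h$ there with
\begin{equation}\label{eq:first}
\|F-h\|_{W^{1,2}}\lesssim\eps .
\end{equation}
From here on, estimates are local in $B(0,3/4)$. The functions $h$ form a
normal family, and by \eqref{eq:koebe} each limit for $\eps\to0$ is
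injective. So locally $h$ is univalent, $|h'|\asymp1$, and the derivatives
of $h$ are bounded.

Write $\log h'=\tilde u+i\tilde v$ and $y=v-\tilde v$. By
\eqref{eq:interp}, \eqref{eq:n2} and \eqref{eq:first},
$\sum w_e|\Delta(F-h)|^2\lesssim\eps^2$. With the second formula in
\eqref{eq:uv} this yields
\[
\sum l_el_e^*\,\bigl|e^{i(v_j+v_k)/2}-e^{i\tilde v(j)}\bigr|^2\lesssim\eps^2 .
\]
Also $\sum l_el_e^*(\Delta v)^2\le4\eps^2\sum w_e(\Delta v)^2\lesssim\eps^2$.
Therefore
$\sum l_el_e^*(|e^{iy_j}-1|^2+|e^{iy_k}-1|^2)\lesssim\eps^2$. In
particular, for small $\eps$, each disc of a fixed radius contains a vertex
where $y$ is close to $2\pi\mathbb Z$. By \eqref{eq:osc} we can choose the
branch of $\log h'$ so that locally $|y|\le1$. Consequently
\begin{equation}\label{eq:mass}
\sum l_el_e^*(y_j^2+y_k^2)\lesssim\eps^2 .
\end{equation}

\paragraph{Second order.} We have
$|\Delta\tilde v|\lesssim l_e\le2\eps\min(\sin\alpha_e^f,\sin\alpha_e^g)$.
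So \eqref{eq:psi} gives $\Psi_e'=w_e(1+O(\eps))$ between $0$ and
$\Delta\tilde v$. Evaluate $\tilde u$ at the centers of the faces. Since
$c_g-c_f=-iw_e(k-j)$, the Cauchy--Riemann equations imply
$\Psi_e(\Delta\tilde v)=\Delta^*\tilde u+O(\eps l_e^*)$. Subtracting this
from $\Psi_e(\Delta v)=\Delta^*u$, we get, with new weights
$\hat w_e\asymp w_e$,
\[
\hat w_e\,\Delta y=\Delta^*(u-\tilde u)+O(\eps l_e^*).
\]
The first term on the right sums to zero around each vertex. Hence
\eqref{eq:cacc} applies with $\beta_e=O(\eps l_e^*)$, and together with
\eqref{eq:mass} it gives $\sum w_e(\Delta y)^2\lesssim\eps^2$.

By \eqref{eq:n1} we now have
$\|I(e^{iv}-e^{i\tilde v})\|_{W^{1,2}}\lesssim\eps$. Since
$\partial e^{i\tilde v}=h''/(2|h'|)$, it follows from \eqref{eq:interp}
that $\partial W=h''/(2|h'|)+O(\eps)$ in $L^2$. By \eqref{eq:dF} and
\eqref{eq:first}, $e^{u}=|h'|+O(\eps)$ in $L^2$. So the leading terms of
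\eqref{eq:dh} and \eqref{eq:dF} cancel:
\[
\|\dbar I(F-h)\|_{L^2}\lesssim\eps^2 .
\]
As before, $I(F-h)=h_1+O(\eps^2)$ in $W^{1,2}(B(0,0.7))$ with $h_1$
holomorphic. By \eqref{eq:first}, $h_1$ and its derivatives are locally
$O(\eps)$, so $Ih_1=h_1+O(\eps^2)$ in $W^{1,\infty}$. Thus $H=h+h_1$ is
univalent on $B(0,2/3)$, $|H'|\asymp1$, and
$\|I(F-H)\|_{W^{1,2}}\lesssim\eps^2$ there.

Finally let $x\in B(0,1/2)$. On some circle about $x$, of radius between
$\eps$ and $2\eps$, the integral of $|I(F-H)|^2+|\nabla I(F-H)|^2$ is
$O(\eps^3)$. On this circle $|F-H(x)|\lesssim\eps$. As $F$ is an embedding,
the same holds inside it. The bound on the radii is Lemma
\ref{lem:radii}. \qed

\section{Proof of Theorem \ref{thm:conv}}

Constants now depend on $S$. Put $s(x)=d(x,\Sigma)$, and let $L$ be a large
constant.

\subsection{Construction of a quasiconformal map}

We construct a quasiconformal map $G:S\to X$ with
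\begin{equation}\label{eq:G}
K_G-1\le C\min(1,\eps^2/s^2),\qquad d(G^{-1}F(x),x)\le C\eps .
\end{equation}

Let $s(x)\ge L\eps$ and $\eta=\eps/s(x)$. For a small constant $c$, the disc
$B(x,cs(x))$ is embedded. A chart preserving circles maps it onto $\DD$
with bounded distortion of the rescaled metric. Lift $F$ to the universal
cover $\tilde X\subseteq\hat\CC$. If $X$ is a sphere, put the image of a
distant vertex at $\infty$. By Theorem \ref{thm:exist} the vertices
involved have radius zero in $X$, and they lie in no open face disc. So we
get a discrete conformal map of mesh $O(\eta)$ in the sense of Definition
\ref{def:plane}. On each face its linear interpolant differs from the lift
of $F$ by at most a constant times the largest nearby image radius.

Theorem \ref{thm:plane} and Koebe's distortion theorem now give a disc
$B_x=B(x,c's(x))$ and a conformal embedding $H_x:10B_x\to X$ with
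\begin{equation}\label{eq:Hx}
d(F^{-1}H_x(y),y)\le C\eps,\qquad
\sum_T|T|\max_{k}|H_x^{-1}F(k)-k|^2\le C\eta^4 .
\end{equation}
The sum is computed in the rescaled chart, over the triangles in $9B_x$,
and $k$ runs over the vertices of $T$. We use the same diagonals in all
charts. The second inequality survives a M\"obius change of chart of
bounded distortion, because the area $|T|=l_1l_2l_3/(4r)$ changes by a
bounded factor.

If $H_x(B_x)$ meets $H_{x'}(B_{x'})$, then by the first inequality $B_x$
and $B_{x'}$ are within $C\eps$ of each other, and
$\tau=H_{x'}^{-1}H_x$ is defined on $3B_x$. In the rescaled chart it is a
bounded holomorphic function. By \eqref{eq:Hx} and \eqref{eq:aff},
$\|I(\tau-\mathrm{id})\|_{L^2(2B_x)}\le C\eta^2$. By \eqref{eq:interp},
$|I\tau-\tau|\le C\eta^2$. Cauchy's estimates give
\begin{equation}\label{eq:trans}
\|H_{x'}^{-1}H_x-\mathrm{id}\|_{C^1(B_x)}\le C\eta^2 .
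\end{equation}

Choose centers $x$ such that the discs $\frac14B_x$ cover $\{s\ge L\eps\}$
and the discs $2B_x$ have bounded overlap. Take standard cutoff functions
$\chi_x$ supported in $B_x$ and equal to $1$ on $\frac12B_x$. For
$\xi\in\bigcup H_x(\frac12B_x)$ let $\Gamma(\xi)\in S$ be the Riemannian
center of mass of the points $H_x^{-1}(\xi)$, with weights
$\chi_x(H_x^{-1}(\xi))$. The center of mass depends smoothly on the points
and the weights, and equals the common point when the points coincide. So
\eqref{eq:trans} gives $\Gamma H_x=\mathrm{id}+O(\eta^2)$ in
$C^1(\frac12B_x)$.

For large $L$, the map $\Gamma$ is therefore injective on each
$H_x(\frac12B_x)$. It is within $C\eps$ of $F^{-1}$, so it is injective on
$\bigcup H_x(\frac13B_x)$. Its inverse $G$ is defined on $\{s\ge L\eps\}$
and satisfies \eqref{eq:G} there.

Around each cone point, $\{L\eps<s<4L\eps\}$ is a round annulus of modulus
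bounded above and below. The image of its circle $s=2L\eps$ bounds a disc
in $F(\{s<C\eps\})$. Lifting to $\tilde X$ and using (Q3), we redefine $G$
inside these circles so that it becomes a homeomorphism $S\to X$ of bounded
dilatation. This proves \eqref{eq:G}. In particular $G$ is homotopic to
$F$.

\subsection{The two estimates}

Fix a set $Z$ of $3$, $1$ or $0$ points outside the discs $U_p$, according
as the genus is $0$, $1$ or greater. Let $G_0$ be the Teichm\"uller map
homotopic to $G$ relative to $Z$. In genus $0$ it is conformal. In positive
genus, unless it is conformal, its quadratic differential is holomorphic
of norm one, and so bounded with respect to $d_0$. Near $p$ we have
$s\asymp|z|^{m_p}$ with $m_p\ne1$. By (Q1) and \eqref{eq:G},
\[
K(G_0)-1\le C\eps^2+C\sum_p\int_0^1\min(1,\eps^2t^{-2m_p})\,t\,dt
\le C\eps^{2/m}.
\]

The map $\Xi=G_0^{-1}G$ is homotopic to the identity relative to $Z$, and
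\[
K_\Xi-1\le C\eps^{2/m}+C\min(1,\eps^2/s^2).
\]
For $x\notin Z$, let $\Xi_x$ be the Teichm\"uller map homotopic to $\Xi$
relative to $Z\cup\{x\}$. In $U_p$ its quadratic differential $q$ has at
most a simple pole at $x$. The mean value inequality, applied to $q$ or to
$(z-x)q$, gives $|q|\le C/d_0(\cdot,x)$ on a fixed neighborhood of $p$. By
(Q1) and symmetric rearrangement,
\[
K(\Xi_x)-1\le C\eps^{2/m}+C\int_0^1\min(1,\eps^2t^{-2m})\,dt\le C\eps^{1/m}.
\]
Since $\Xi(x)=\Xi_x(x)$, fact (Q2) on $S\setminus Z$ yields
$d_0(\Xi(x),x)\le C\eps^{1/m}$. Finally $G_0^{-1}F=\Xi\circ G^{-1}F$ and
$d_0\le Cd^{1/m}$, so \eqref{eq:G} completes the proof. \qed

\section{Proof of Theorem \ref{thm:sharp}}

We keep one face disc of size $\eps$ near the largest cone angle, and
refine the pattern everywhere else. In the limit, the uniformization
performs a Schiffer variation on $S$.

\paragraph{The large disc.} Take $p$ with $m_p=m$, and its coordinate $z$.
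For a large constant $A$ let $\Omega=\{(A+\xi)^{1/m}:|\xi|<1\}$. For small
$\delta$, the set $D=\delta\Omega$ is a round disc of $(S,d)$, of radius
$\eps\asymp\delta^m$. Let
\[
\psi(\zeta)=\zeta+b/\zeta+O(\zeta^{-2})
\]
map the exterior of $\Omega$ conformally onto the exterior of a round disc
$\Omega'$.

We claim that $b\neq0$. Up to a similarity, $\Omega$ is the image of $\DD$
under a map of the form
\[
\frac{\xi}{1-a\xi}+\beta\xi^3+O(A^{-3}),\qquad
a=\frac{1-m}{2mA},\quad\beta=\frac{1-m^{-2}}{12A^2}.
\]
After another similarity, $\partial\Omega$ is a polar graph
$1+\beta\cos2t+O(A^{-3})$, the error being measured in $C^1$. The same is
true of the ellipse $\xi+\beta/\xi$, $|\xi|=1$, whose coefficient $b$ is
$-\beta$. The two curves are related by a radial map of dilatation
$1+O(A^{-3})$, equal to the identity outside a fixed disc. So their
coefficients differ by $O(A^{-3})$, and $b\ne0$ for large $A$.

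\paragraph{The patterns.} Fix a small $\delta$. Put $n^2$ equally spaced
vertices on $\partial D$, and leave $D$ and a collar of width $1/n$ around
it empty. Place vertex discs of radius $1/n$ at the positively curved
points. On the rest of $S$ take an $n^{-2}$-dense set containing the other
cone points. For large $n$ this pattern is admissible of mesh $\eps$. It
has $D$ as a face disc, all other radii tend to $0$, and $\theta_e<\pi/2$
on the edges of the large face. Let $F_n:S\to X_n$ be its discrete
uniformization.

By Theorem \ref{thm:conv} and the compactness of quasiconformal maps, we
may pass to a subsequence and normalize the universal covers so that the
covering groups converge to that of a marked surface $X$, and the lifts of
$F_n$ are locally bounded in $\tilde X$. Theorem \ref{thm:plane} applies to
them near each point outside $\overline D\cup\Sigma$.

It also applies across $\partial D$, after reflection. To see this, take
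the convex hull of the vertices near $D$ together with $\infty$, in the
source and in the image. These are convex ideal polyhedra, whose dihedral
angles $\theta_e$ along the large face are acute. Their doubles across this
face are therefore convex, with angles $2\theta_e$ along the mirror. So the
map of vertices, extended by reflection, is discretely conformal near
$\partial D$, with mesh tending to zero.

Hence a subsequence of the lifts converges, locally uniformly off the
preimage of $D\cup\Sigma$, to an equivariant map which is holomorphic up to
and across $\partial D$. It is non-constant by equivariance, and therefore
injective, being a limit of embeddings. The points over $\Sigma$ are
removable singularities. We obtain a conformal map $\Phi$ from
$S\setminus D$ onto the complement of a round disc $D'$ in $X$.

\paragraph{The Teichm\"uller distance.} Let $S_\delta$ be obtained from $S$
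by removing $D$ and gluing in $\delta\Omega'$ by the map
$\psi_\delta(z)=\delta\psi(z/\delta)$. On a fixed annulus around $p$ we
have $\psi_\delta(z)=z+b\delta^2/z+O(\delta^3)$. Let $\chi$ increase
smoothly from $0$ to $1$ across this annulus. The map
$z+\chi\cdot(\psi_\delta-z)$, extended by the identity, is a map
$S\to S_\delta$ with Beltrami coefficient
$\mu=b\delta^2\,\dbar\chi/z+O(\delta^3)$. For a holomorphic quadratic
differential $q(z)dz^2$, Stokes' theorem gives
\[
\int\mu q=\pi b\,q(0)\,\delta^2+O(\delta^3).
\]
In positive genus some $q$ does not vanish at $p$. This pairing is the
differential of the projection from Beltrami coefficients to Teichm\"uller
space, so $d_T(S,S_\delta)\ge c\delta^2$.

Next, lift $\zeta\mapsto\Phi\psi_\delta^{-1}(\delta\zeta)$ to
$\tilde X\subseteq\CC$, and follow it by a similarity taking the lift of
$D'$ to $\Omega'$. These maps are univalent on domains exhausting
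$\CC\setminus\Omega'$ as $\delta\to0$, and they preserve $\partial\Omega'$.
By reflection and normality they approach rotations in $C^1$ near
$\partial\Omega'$. So $\Phi$ extends to a map $S_\delta\to X$ which has
dilatation $1+o(1)$ on $\delta\Omega'$ and is conformal elsewhere. On
$\delta\Omega'$ the holomorphic quadratic differentials of norm one are
uniformly bounded, by the mean value inequality. Thus (Q1) gives
$d_T(S_\delta,X)=o(\delta^2)$. For small $\delta$ and a large $n=n(\delta)$
we conclude that $d_T(S,X_n)\ge c\delta^2/2\asymp\eps^{2/m}$.

\paragraph{The displacement.} Suppose that
$\max d_0(G_0^{-1}F_n(x),x)=o(\delta)$ along a sequence $\delta\to0$. Since
$K(G_0)\to1$, the lifts of $\zeta\mapsto G_0(\delta\zeta)$, followed by
suitable similarities, converge to the identity of $\CC$. The vertices on
$\partial D$ have concyclic images under $F_n$, and after rescaling they
become dense in $\partial\Omega$. So $\Omega$ would be a round disc,
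contrary to $b\ne0$. \qed

\section{Discussion}

Theorem \ref{thm:exist} concerns fine patterns. For coarse patterns
without positive curvature, on Euclidean and hyperbolic surfaces and on
branched covers, existence is given by \cite{BDS}. We make no claim about
coarse patterns in the other cases. The lower bounds of Theorem
\ref{thm:sharp} are proved for positive genus and $m>1$, which includes
all surfaces of positive genus with cone points treated in \cite{BDS}. In
Theorem \ref{thm:plane} the second order bound is in $W^{1,2}$, and we have
not proved it pointwise.

\end{document}
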